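# An elementary proof of the Su–Yan convergence theorem for Hamilton–Jacobi equations depending on the unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Yan proved that the solution semigroup of $u_t+H(x,u,d_xu)=0$ converges to a stationary solution when $H$ is Tonelli, nondecreasing and Lipschitz in $u$, and satisfies a critical value condition. We prove this directly from the formula defining the semigroup, using two short inequalities for curves. The convergence proof uses no minimizers, characteristics, energy estimates, equi-Lipschitz estimates or viscosity theory.

## 1. The theorem and its background

Let $M$ be a closed connected Riemannian manifold. Let $H(x,r,p)$ be a smooth function of $(x,p)\in T^*M$ and $r\in\mathbb R$. We keep the labels of [SY]:

- **(H1)** $\partial_p^2H$ is positive definite.
- **(H2)** For each $r$, $H$ is superlinear in $p$, uniformly in $x$.
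- **(H4)** $H$ is $\lambda$-Lipschitz in $r$.
- **(H5)** $H$ is nondecreasing in $r$.
- **(H6)** For some $c\in\mathbb R$, $\ \inf_{f\in C^{1,1}(M)}\max_x H(x,c,d_xf)=0$.

Hypothesis (H3) of [SY], completeness of the characteristic flow, will not be needed.

The Lagrangian $L(x,r,q)=\max_p\{p\cdot q-H(x,r,p)\}$ is smooth and convex in $q$. It is superlinear in $q$, uniformly for $x\in M$ and bounded $r$. By (H4) and (H5),
$$0\le L(x,r,q)-L(x,r',q)\le\lambda(r'-r)\qquad\text{for } r\le r'. \tag{1}$$

A *curve* is an absolutely continuous map $\gamma:[a,b]\to M$, $0\le a\le b$, with $\int_a^b L(\gamma,0,\dot\gamma)<\infty$. By (1), this finiteness condition does not affect any infimum below. Let $\Gamma(x,t)$ be the set of curves on $[0,t]$ that end at $x$. For $\varphi\in C(M)$, the solution semigroup is defined by
$$T_t\varphi(x)=\inf_{\gamma\in\Gamma(x,t)}\Big\{\varphi(\gamma(0))+\int_0^tL\big(\gamma(s),T_s\varphi(\gamma(s)),\dot\gamma(s)\big)\,ds\Big\}. \tag{2}$$

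**Theorem.** *Assume (H1), (H2) and (H4)–(H6). For every $\varphi\in C(M)$, the functions $T_t\varphi$ converge uniformly as $t\to\infty$ to a Lipschitz function $v$. The limit satisfies $T_tv=v$ for all $t\ge0$. It is a viscosity solution and a weak KAM solution of $H(x,v,d_xv)=0$.*

### Previous results

For $H$ independent of $r$, this is Fathi's theorem [F]. Other proofs and extensions in that case include those of Barles–Souganidis [BS], Davini–Siconolfi [DS], Ichihara–Ishii [II] and Barles–Ishii–Mitake [BIM].

The theorem above, with (H3) added, is the main result (Theorem 7) of Su and Yan [SY]; see also Su–Wang–Yan [SWY]. The proof in [SY] constructs minimizers and shows that they are characteristics. It derives a priori compactness and equi-Lipschitz bounds. It then controls the limiting energy along characteristics, using an auxiliary fixed point and an action estimate away from the graph of its differential.

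Li [L] treated the problem on the torus in the viscosity framework, under weaker regularity and growth assumptions. Wang and Li [WL] gave a further PDE approach. Iturriaga and Sánchez Morgado [IS] recently obtained a sub-Riemannian version under strict monotonicity. Their argument uses uniqueness of the stationary solution, which can fail under (H5).

### What is new

The contribution is the proof, given in Sections 2 and 3. Its outline is the one used in [II] for $r$-independent Hamiltonians. One takes a long optimal curve for $v=\liminf_tT_t\varphi$ and reparametrizes it to start at a moment when $T_t\varphi$ is close to $v$. Time rescaling already appears in [BS, DS]. Two observations make this outline elementary and allow dependence on the unknown.

1. **A second difference replaces the energy analysis.** The rescaling estimates in [DS, II] rest on exact extremals and the vanishing of their energy. We instead speed up and slow down an arbitrary almost optimal curve by the same amount. The first-order terms cancel, so we never need to know the energy or have an extremal (Lemma 2).
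2. **One inequality handles the dependence on the unknown.** Lemma 1 is the crossing-time argument that [SY] uses for monotonicity, stated for arbitrary curves. It gives boundedness and comparison, and it lets us freeze $L$ at $v$ with no error accumulating over time.

That the lower limit is a stationary solution is known [IWWY, Theorem 6.1]. We reprove it in a few lines.

We use two standard preliminary facts. Both are proved in the Appendix.

- **(F1)** Equation (2) has a unique solution $(x,t)\mapsto T_t\varphi(x)$ in $C(M\times[0,\infty))$.
- **(F2)** There is $K$ such that $\int L(\gamma,c,\dot\gamma)\ge-K$ for every curve, and every $\Gamma(x,t)$ contains a curve with $\int L(\gamma,c,\dot\gamma)\le K$.

Apart from basic real and convex analysis, the only result we quote is Tonelli's classical existence theorem. It enters only at the end of Section 4, after convergence and the stationary equation have been proved.

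## 2. Two inequalities for curves

For $w\in C(M\times[0,\infty))$, define the *defect* of a curve $\gamma:[a,b]\to M$ by
$$D_w(\gamma)=\int_a^bL\big(\gamma(s),w(\gamma(s),s),\dot\gamma(s)\big)\,ds-w(\gamma(b),b)+w(\gamma(a),a).$$
The defect is additive under concatenation. We regard constants and functions on $M$ as time-independent functions; their defects are invariant under time translation.

Call $w$ *dominated* if $D_w\ge0$ on all curves. In that case, passing to a subarc cannot increase the defect. Call $w$ a *solution* if it is dominated and
$$\inf_{\Gamma(x,t)}D_w=0\qquad\text{for all }(x,t). \tag{3}$$
By passing to final arcs, we see that the time shifts $w(\cdot,t_0+\cdot)$, $t_0\geq 0$, of a solution are solutions.

The function $u(x,t)=T_t\varphi(x)$ is a solution. Indeed, (3) restates (2). If $\gamma$ is a curve on $[a,b]$ and $\eta\in\Gamma(\gamma(a),a)$, then (3) gives $D_u(\eta)+D_u(\gamma)\ge0$. Taking the infimum over $\eta$ gives $D_u(\gamma)\ge0$.

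**Lemma 1 (comparison).** *Let $w_1,w_2$ be continuous, let $\gamma$ be a curve on $[a,b]$, and put $z(s)=(w_1-w_2)(\gamma(s),s)$. Then $\gamma$ has a final arc $\eta$ such that*
$$z(b)\le z(a)^++D_{w_2}(\eta)-D_{w_1}(\eta). \tag{4}$$
*In particular:*

*(i) If $w_1$ and $w_2$ are dominated, then $z(b)\le z(a)^++D_{w_2}(\gamma)$.*

*(ii) If $w_1$ is dominated and $w_2$ is a solution, then $w_1-w_2\le\max_M(w_1-w_2)^+(\cdot,0)$ everywhere.*

*Proof.* Let $\sigma$ be the last time in $[a,b]$ at which $z(\sigma)\le z(a)^+$, and let $\eta=\gamma|_{[\sigma,b]}$. On $(\sigma,b]$ we have $z>0$, so $L(\gamma,w_2,\dot\gamma)\ge L(\gamma,w_1,\dot\gamma)$ by (1). Hence
$$D_{w_2}(\eta)-D_{w_1}(\eta)\ge z(b)-z(\sigma)\ge z(b)-z(a)^+.$$
This is (4), and (i) follows. For (ii), take the infimum in (i) over $\Gamma(x,t)$. ∎

Now let $v:M\to\mathbb R$ be dominated and $C$-Lipschitz, and write
$$\ell(x,q)=L(x,v(x),q).$$
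By superlinearity there is $R\ge0$ with $\ell(x,q)\ge(C+1)|q|-R$. Therefore every curve satisfies
$$\int_a^b|\dot\gamma|\le D_v(\gamma)+R(b-a). \tag{5}$$

**Lemma 2 (starting late costs little).** *For such a $v$ there is a constant $B$ with the following property. Let $t>0$, let $\gamma$ be a curve on $[0,t]$ with $D_v(\gamma)\le t$, and let $0\le s\le t/4$. Then there is a curve $\tilde\gamma$ on $[s,t]$, with the same endpoints as $\gamma$, such that*
$$D_v(\tilde\gamma)\le2D_v(\gamma)+2Bs^2/t.$$

*Proof.* By (5) and Markov's inequality, $|\dot\gamma|\le2R+2$ on some set $G\subset[0,t]$ of measure $t/2$. For $\mu\in[\frac12,\frac32]$, stretch time on $G$ by the factor $\mu$. That is, put $\gamma_\mu=\gamma\circ\theta_\mu^{-1}$, where
$$\theta_\mu(\tau)=\tau+(\mu-1)\,|G\cap[0,\tau]|.$$
The map $\theta_\mu$ is increasing and bi-Lipschitz. The curve $\gamma_\mu$ has the same endpoints as $\gamma$ and duration $t+(\mu-1)t/2$. Changing variables gives
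$$F(\mu):=D_v(\gamma_\mu)=D_v(\gamma)+\int_G\big[\mu\,\ell(\gamma,\dot\gamma/\mu)-\ell(\gamma,\dot\gamma)\big]\,d\tau.$$

Let $B$ be the maximum of $|\partial_\mu^2[\mu\,\ell(x,q/\mu)]|$ over $x\in M$, $|q|\le2R+2$ and $\mu\in[\frac12,\frac32]$. Only derivatives in $q$ occur, so $B$ is finite. Then $|F''|\le Bt/2$. Also $F\ge0$, because $v$ is dominated. With $h=2s/t$ we obtain
$$F(1-h)\le F(1-h)+F(1+h)\le2F(1)+\tfrac12Bth^2=2D_v(\gamma)+2Bs^2/t.$$
The curve $\gamma_{1-h}$ has duration $t-s$. Let $\tilde\gamma$ be its translate to $[s,t]$. ∎

## 3. Proof of convergence

Write $u(x,t)=T_t\varphi(x)$.

**Step 1: $u$ is bounded.** Note that $D_c(\gamma)=\int L(\gamma,c,\dot\gamma)$. Apply (4) with $(w_1,w_2)=(c,u)$ to curves in $\Gamma(x,t)$ with $D_u\to0$. By (F2),
$$c-u(x,t)\le\|\varphi-c\|_\infty+K.$$
Next apply (4) with $(w_1,w_2)=(u,c)$ to a curve in $\Gamma(x,t)$ with $D_c\le K$. Its initial arcs have $D_c\ge-K$, so its final arcs have $D_c\le2K$. Thus
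$$u(x,t)-c\le\|\varphi-c\|_\infty+2K.$$

**Step 2: the lower limit.** Put $v(x)=\liminf_{t\to\infty}u(x,t)$. Let $C$ bound $|L(x,r,q)|$ for $|r|\le\sup|u|$ and $|q|\le1$. Domination along a unit-speed minimizing geodesic gives
$$u\big(x,t+d(x,y)\big)\le u(y,t)+C\,d(x,y). \tag{6}$$
Taking lower limits shows that $v$ is $C$-Lipschitz. If $t_n\to\infty$ and $y_n\to x$, then (6) also gives $\liminf_n u(y_n,t_n)\ge v(x)=\lim_n v(y_n)$. Since $M$ is compact, it follows that
$$\delta(t):=\max_M\big(v-u(\cdot,t)\big)^+\longrightarrow0\qquad(t\to\infty). \tag{7}$$

**Step 3: $v$ is a solution.** Let $\gamma$ be a curve on $[a,b]$. By the domination of $u$ and (1),
$$u(\gamma(b),t+b)\le u(\gamma(a),t+a)+\int_a^b\big[L(\gamma,v(\gamma),\dot\gamma)+\lambda\delta(t+s)\big]\,ds.$$
Taking lower limits as $t\to\infty$ shows that $v$ is dominated. Two applications of Lemma 1(ii) now give
$$v\le T_sv\le u(\cdot,t+s)+\delta(t)\qquad(s,t\ge0).$$
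Taking the lower limit in $t$ yields $T_sv=v$ for all $s$. In particular, $v$ is a solution.

**Step 4: the upper bound.** Fix $\varepsilon>0$. By the definition of $v$, the open sets
$$U_s=\{y\in M:\ u(y,s)<v(y)+\varepsilon\},\qquad s\ge0,$$
cover $M$. By compactness there is $S>0$ such that the sets with $s\le S$ already cover $M$.

Let $x\in M$ and $t\ge4S$. Take any $\gamma\in\Gamma(x,t)$ with $D_v(\gamma)\le t$, and choose $s\le S$ with $\gamma(0)\in U_s$. Lemma 2 gives a curve $\tilde\gamma$ that leaves $\gamma(0)$ at time $s$ and reaches $x$ at time $t$. Apply Lemma 1(i) along $\tilde\gamma$, with $(w_1,w_2)=(u,v)$:
$$u(x,t)-v(x)\le\varepsilon+D_v(\tilde\gamma)\le\varepsilon+2D_v(\gamma)+2BS^2/t.$$
By Step 3, $D_v(\gamma)$ can be made arbitrarily small. Therefore
$$-\delta(t)\le u(x,t)-v(x)\le\varepsilon+\frac{2BS^2}{t}\qquad(x\in M,\ t\ge4S).$$
Let $t\to\infty$ and then $\varepsilon\to0$. By (7), $T_t\varphi\to v$ uniformly. ∎

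## 4. The limit solves the stationary equation

It remains to translate the fixed point property into the other two notions of solution. These arguments are standard.

**Viscosity solution.** Let $\phi$ be $C^1$ near $x$.

Suppose $v-\phi$ has a local maximum at $x$. Given $q\in T_xM$, take a $C^1$ curve with $\gamma(1)=x$ and $\dot\gamma(1)=q$. For $s<1$ close to $1$,
$$\phi(x)-\phi(\gamma(s))\le v(x)-v(\gamma(s))\le\int_s^1\ell(\gamma,\dot\gamma).$$
Dividing by $1-s$ and letting $s\to1$ gives $d_x\phi\cdot q\le\ell(x,q)$. Since $q$ is arbitrary, $H(x,v(x),d_x\phi)\le0$.

Suppose $v-\phi$ has a local minimum at $x$. For small $t>0$, take $\gamma\in\Gamma(x,t)$ with $D_v(\gamma)\le t^2$. By (5), $\gamma$ stays within distance $O(t)$ of $x$. Hence
$$t^2\ge D_v(\gamma)\ge\int_0^t\big[\ell(\gamma,\dot\gamma)-d_\gamma\phi\cdot\dot\gamma\big]\ge-\int_0^tH\big(\gamma,v(\gamma),d_\gamma\phi\big).$$
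Dividing by $t$ and letting $t\to0$ gives $H(x,v(x),d_x\phi)\ge0$.

**Weak KAM solution.** In the sense of [SY, Definition 2], this means that $v$ is dominated and that each $\Gamma(x,t)$ contains a $C^1$ curve of defect zero.

We use Tonelli's theorem in the following form ([BGH, Chapter 3], applied in charts). If $\ell$ and $\partial_q\ell$ are continuous, $\ell$ is convex and uniformly superlinear in $q$, and $v$ is continuous, then $v(\gamma(0))+\int_0^t\ell(\gamma,\dot\gamma)$ attains its minimum on $\Gamma(x,t)$.

By (3), a minimizer $\gamma$ has defect zero, and so do its subarcs. By (5), it is Lipschitz. Restrict it to a compact interval on which it lies in one chart, and put $p=\partial_q\ell(\gamma,\dot\gamma)$. Since $\ell$ is locally Lipschitz in $x$, every smooth $\xi$ supported inside that interval satisfies
$$0\le D_v(\gamma+\epsilon\xi)\le\epsilon\int p\cdot\dot\xi+C'|\epsilon|\int|\xi|+O(\epsilon^2)\qquad(\epsilon\to0),$$
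with $C'$ independent of $\xi$. Thus $|\int p\cdot\dot\xi|\le C'\int|\xi|$, so $p$ agrees almost everywhere with a Lipschitz function. The same is then true of $\dot\gamma=\partial_pH(\gamma,v(\gamma),p)$. Hence $\gamma$ is $C^1$, and the Theorem is proved. ∎

**Remark.** The proof also applies when smoothness and (H1) are replaced by continuity of $H$ and strict convexity in $p$. Then $L$ and $\partial_qL$ are continuous. In Lemma 2, let $\omega$ be a modulus of continuity in $\mu$ of $\partial_\mu[\mu\,\ell(x,q/\mu)]$ on the same compact set. We get
$$F(1+h)+F(1-h)-2F(1)=\int_0^h\big[F'(1+\rho)-F'(1-\rho)\big]\,d\rho\le s\,\omega(4s/t).$$
So $S\,\omega(4S/t)$ replaces $2BS^2/t$ in Step 4. Everything else is unchanged, except that we no longer assert that the curves of defect zero are $C^1$.

## Appendix. The two preliminary facts

**Proof of (F1).** This is Picard iteration, as in [SY, IS]. Fix $N>0$. For $w\in C(M\times[0,N])$, let $\mathcal A_\varphi w$ be the right side of (2), with $w(\gamma(s),s)$ in place of $T_s\varphi(\gamma(s))$. By (1),
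$$|\mathcal A_\varphi w-\mathcal A_{\varphi'}w'|(x,t)\le\|\varphi-\varphi'\|_\infty+\lambda\int_0^t\|(w-w')(\cdot,s)\|_\infty\,ds. \tag{8}$$
Thus $\mathcal A_\varphi$ is a contraction for the norm $\sup e^{-(\lambda+1)t}|w|$. It remains to check that $U=\mathcal A_\varphi w$ is continuous.

By (8) and uniform approximation, we may assume that $\varphi$ and $w$ are Lipschitz. Extend $w$ to be constant in time after $N$. Constant curves and superlinearity give $|U(x,h)-\varphi(x)|\le C_1h$. Splitting curves at time $h$ gives
$$U(x,t+h)=\inf_{\gamma\in\Gamma(x,t)}\Big\{U(\gamma(0),h)+\int_0^tL\big(\gamma,w(\gamma,s+h),\dot\gamma\big)\,ds\Big\}.$$
Hence $|U(x,t+h)-U(x,t)|\le(C_1+\lambda N\operatorname{Lip}w)\,h$ for $t\le N$. Appending a geodesic gives $U(x,t+d(x,y))\le U(y,t)+C_2\,d(x,y)$. Together these show that $U$ is Lipschitz on $M\times[0,N]$.

The fixed points for different $N$ agree by uniqueness. ∎

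**Proof of (F2).** This is a classical property of Mañé's critical value; compare [CIPP].

For $0<\epsilon\le1$, (H6) gives $f\in C^{1,1}(M)$ with $H(x,c,d_xf)\le\epsilon$. By (H2), the oscillation of $f$ is at most a constant $K_0$ independent of $\epsilon$. Fenchel's inequality gives $D_c(\gamma)\ge-K_0-\epsilon(b-a)$ for every curve on $[a,b]$. Letting $\epsilon\to0$ yields $D_c\ge-K_0$.

We claim that for each $\tau>0$ some curve of duration $\tau$ has $D_c\le1$. Suppose not. Cutting a curve of duration $b$ into pieces of duration $\tau$ and a remainder gives $D_c\ge b/\tau-1-K_0$. So
$$g(x)=\inf\{D_c(\gamma)-b/\tau:\ b\ge0,\ \gamma\in\Gamma(x,b)\}$$
is finite. By concatenation, $g(\gamma(b))-g(\gamma(a))\le D_c(\gamma)-(b-a)/\tau$ for every curve. Hence $g$ is Lipschitz, and $H(x,c,d_xg)\le-1/\tau$ at each point of differentiability, and so almost everywhere.

Mollify $g$ in finitely many charts to obtain functions $g_i$, and put $f=\sum\chi_ig_i$, where $(\chi_i)$ is a subordinate partition of unity. Then
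$$df=\sum\chi_i\,dg_i+\sum(g_i-g)\,d\chi_i.$$
By convexity and continuity of $H$, a fine enough mollification gives $\max_xH(x,c,d_xf)<0$. This contradicts (H6) and proves the claim.

For $t>1$, take a curve from the claim with $\tau=t-1$, and follow it by a minimizing geodesic to $x$ run in unit time. For $t\le1$, take the constant curve at $x$. In both cases $D_c$ is bounded above independently of $(x,t)$. ∎
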